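\documentclass[12pt,headings=small]{scrartcl}
\usepackage[a4paper,left=2.8cm,right=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\setkomafont{sectioning}{\rmfamily\bfseries}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\large A short proof of the global lifting from definite inner forms of $\mathrm{GSp}(4)$}
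\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the theorem of R\"osner and Weissauer on the lifting of automorphic representations of general type from a definite inner form of $\GSp(4)$ over $\Q$ to the split group. This includes multiplicity one, the description of the local components and the characterization of the image. We make a single comparison of trace formulas, and only its regular elliptic terms have to be stabilized. The packets are then determined by stability and the theta correspondence with $\mathrm{O}(3,3)$.
\end{abstract}

\noindent\textit{Introduction}.
Let $G$ be an inner form of $H=\GSp(4)$ over $\Q$ such that $G(\R)$ is compact modulo its center. The main result of R\"osner and Weissauer \cite[thm.~11.4]{RW} concerns the automorphic representations of $G(\A)$ that are neither Eisenstein nor endoscopic. They lift to generic cusp forms on $H$ and occur with multiplicity one. Their weak equivalence classes are products of local $L$-packets. The image of the lifting is cut out by a local condition at the primes where $G$ is not split. We reprove all of these assertions in thm.~\ref{main}.

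\medskip\noindent
The proof in \cite{RW} draws on three comparisons. The topological trace formulas of $G$ and $H$ produce a weak lift. The Grothendieck-Lefschetz formula for Siegel threefolds and the Weil conjectures put its archimedean component in the discrete series (prop.~8.2 of loc.~cit.). The twisted topological trace formula of $\Gl(4)\times\Gl(1)$ determines the packets on $H$ (prop.~10.1). Another route combines the stable trace formula of $G$ with Arthur's classification for $\GSp(4)$, proved by Gee and Ta\"ibi \cite{GeT}. It rests on the stabilization of the full twisted trace formula, and so on the weighted fundamental lemmas treated in the recent preprint \cite{HD}.

\medskip\noindent
We keep only a version of the first comparison, and make two observations. First, one test function at an auxiliary prime removes the singular terms of the trace formula and, together with a Hecke operator, the terms of the proper Levi subgroups. This takes a short induction (lemma~\ref{levi}). It follows that the part of the spectrum with given Hecke eigenvalues of general type is stable, and is the same for $G$ and $H$. Second, a stable sum of representations of $H$ is determined by those of its terms that lift to $\mathrm{O}(3,3)$ at every prime (lemma~\ref{stable}). In our situation such terms are globally generic, so there is only one of them. This gives the packets and the multiplicities at once.

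\medskip\noindent
Moving a test function away from the walls at one prime is the idea of Weissauer's CAP localization \cite[ch.~2]{W1}, \cite[\S3]{RW}. The functions we use for it are Labesse's elementary functions \cite{Lab}. The passage from local to global genericity follows Kudla, Rallis and Soudry \cite[thm.~8.1]{KRS} and Takeda \cite{Ta}, except that we cannot assume the local components to be generic. Kret and Shin \cite{KS} use stability to compare multiplicities within a packet when there is a Steinberg component.

\medskip\noindent
Like \cite{RW}, we quote the fundamental lemma, the rigidity of generic cusp forms, and the local character identities of Chan and Gan \cite{CG}, which were themselves proved by trace formula methods. Where \cite{RW} quotes Weissauer's theorem on Whittaker models \cite{W2}, we quote the weak transfer from split groups to $\Gl(n)$ of Cai, Friedberg and Kaplan \cite{CFK}. This is a substantial theorem, but it needs no trace formula and says nothing about packets, multiplicities or inner forms. No result of \cite{RW} is used. We do not discuss the indefinite inner forms, nor the weak liftings of \cite[\S7]{RW} for groups other than $\GSp(4)$.

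\tableofcontents

\section{Assumptions and notation}\label{s:notation}

The group $G$ is $\mathrm{GU}_D(2)$ for a definite quaternion algebra $D$ over $\Q$. The set $S_G$ of primes where $G$ is not split is the set of primes ramified in $D$, so its cardinality is odd. We identify $G_v=G(\Q_v)$ with $H_v=H(\Q_v)$ for primes $v\notin S_G$. Both groups have exactly one proper elliptic endoscopic group, namely
$$M=\GSO(2,2)=(\Gl(2)\times\Gl(2))/\Gl(1)\ .$$
The group $M$ has no proper elliptic endoscopic group. Let $\nu$ be the similitude character. After a twist by a power of $|\nu|$, we assume that automorphic representations of $G$ and $H$ are trivial on the central subgroup $\R_{>0}$. The word cohomological is understood up to such a twist. We write $m(\tau)$ for the multiplicity of $\tau$ in the discrete spectrum.

\bigskip\noindent
\textit{Eigensystems}. An eigensystem outside a finite set $S$ of primes is a character $c$ of the spherical Hecke algebra outside $S$, that is, a family of Satake parameters $(c_v)_{v\notin S}$. We write $\tau^S=c$ if $\tau$ is spherical outside $S$ with these parameters. Then $c$ determines the central character $\omega$ of $\tau$. Two representations are \emph{weakly equivalent} if their eigensystems agree at almost all primes.

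An eigensystem of $H$ is \emph{Eisenstein}, resp.\ \emph{endoscopic}, if at almost all primes it comes from an automorphic representation of a proper Levi subgroup of $H$, resp.\ of $M$. It is \emph{of general type} if it is neither. We apply these words to representations of $G(\A)$ and $H(\A)$ through their eigensystems. Automorphic representations of $H(\A)$ of general type are cuspidal, and do not occur in the residual spectrum.

\bigskip\noindent
\textit{The archimedean place}. Let $\xi_\lambda$ be the irreducible representation of $G(\R)/\R_{>0}$ with highest weight $\lambda=(\lambda_1\geq\lambda_2\geq0)$. A representation of $H(\R)$ \emph{has weight $\lambda$} if it has the infinitesimal character of $\xi_\lambda$. Every cohomological representation has a weight. There are two discrete series representations of weight $\lambda$, the generic one $D^+_\lambda$ and the holomorphic one $D^-_\lambda$. They form the $L$-packet with the Langlands parameter of $\xi_\lambda$.

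For a discrete series representation $\xi$ of a real group let $f_\xi$ be a pseudo-coefficient \cite{CD}, and denote the character of $\xi$ again by $\xi$. The trace of $f_\xi$ vanishes on representations with a different infinitesimal character. Its regular orbital integral at $\gamma$ is $\xi(\gamma^{-1})$ if $\gamma$ is elliptic, and zero otherwise. Here test functions are regarded as measures, and elliptic real tori have volume one modulo the connected split center. On elliptic elements $D_\lambda^++D_\lambda^-=-\xi_\lambda$, so the stable orbital integrals satisfy
\begin{equation}\label{arch}
SO(f_{D^+_\lambda})=SO(f_{D^-_\lambda})=-SO(f_{\xi_\lambda})\ .
\end{equation}
Stable orbital integrals on $G$ are always viewed as functions on the regular stable classes of $H$, extended by zero.

\section{Local $L$-packets}\label{s:local}

Let $v$ be a prime. We use the local Langlands correspondence of \cite{GT1} for $H_v$ and of \cite{GTa} for its inner form. Let $\cN_v$ be the set of non-generic essentially tempered irreducible representations of $H_v$. None of them is spherical. Call an $L$-packet $\Pi_v$ of $H_v$ \emph{generic} if it has a generic member. Let $\Pi_v^G$ be the packet of $G_v$ with the same parameter. For $v\in S_G$ it is nonempty if and only if the parameter is relevant for $G_v$ \cite{GTa}. We write $\Theta_{\Pi}$ for the sum of the characters in a packet $\Pi$. We need the following facts.

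\begin{itemize}
\item[(L1)] An irreducible representation of $H_v$ has a nonzero theta lift to $\GSO(3,3)$ if and only if it is not in $\cN_v$. Generic packets have the form $\{\rho^+\}$ or $\{\rho^+,\rho\}$, with $\rho^+$ generic and $\rho\in\cN_v$. Every $\rho\in\cN_v$ occurs in this way. See \cite{GT1} and \cite[thm.~1.1]{GT2}.
\item[(L2)] For a generic packet, $\Theta_{\Pi_v}$ is stable. If $\Pi_v=\{\rho^+,\rho\}$, then $\Theta_{\rho^+}-\Theta_\rho$ is the endoscopic transfer of a discrete series character of $M(\Q_v)$. If $v\in S_G$, then $\Theta_{\Pi_v^G}(\gamma)=-\Theta_{\Pi_v}(\gamma')$ for corresponding regular elements $\gamma\in G_v$ and $\gamma'\in H_v$. See \cite{CG}, in particular prop.~11.1.
\end{itemize}

\noindent
A packet of $H_v$ is \emph{Klingen induced} if the direct sum of its members is the semisimplification of a representation induced from the Klingen parabolic.

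\begin{lemma}\label{klingen}
Let $v\in S_G$ and let $\Pi_v$ be generic. Then $\Pi_v^G$ is empty if and only if $\Pi_v$ is Klingen induced.
\end{lemma}

\begin{proof}
By \cite[tables A.1 and A.7]{RS}, the generic packets are the discrete ones, those of types IIa and X, and those of types I, IIIa, VIab, VII and VIIIab. The first two kinds have relevant parameters, and the packets of the last kind are Klingen induced. So if $\Pi_v^G$ is empty, then $\Pi_v$ is Klingen induced.

Conversely, a Klingen induced character is supported on the classes that meet the Klingen Levi subgroup \cite{vD}. No regular element of $G_v$ corresponds to such a class, since its centralizer would then contain a split torus defining a parabolic subgroup of $G_v$ of Klingen type. Hence $\Theta_{\Pi_v^G}=0$ by (L2), and $\Pi_v^G$ is empty.
\end{proof}

\noindent
\textit{Stable sums}. Let $S$ be a finite set of primes and $H_S=\prod_{v\in S}H_v$. Consider formal sums $Y=\sum a(\rho)\rho$ of irreducible representations of $H_S$ with a fixed unitary central character. We call $Y$ \emph{admissible} if, for each compact open subgroup, only finitely many $\rho$ with $a(\rho)\neq0$ have nonzero fixed vectors. Then $Y(\varphi)=\sum a(\rho)\tr\rho(\varphi)$ is a distribution, and it determines the coefficients $a(\rho)$. We call $Y$ \emph{stable} if $Y(\varphi)=0$ whenever $SO(\varphi)=0$.

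\begin{lemma}\label{stable}
Let $Y$ be admissible and stable. If $a(\rho)=0$ for all $\rho$ that have no component in any $\cN_v$, then $Y=0$.
\end{lemma}

\begin{proof}
Suppose $Y\neq 0$. Choose $\rho$ with $a(\rho)\neq0$ for which the number of $v$ with $\rho_v\in\cN_v$ is minimal. Fix such a $v$, let $\{\rho_v^+,\rho_v\}$ be the packet of $\rho_v$, and put $\Delta=\Theta_{\rho_v^+}-\Theta_{\rho_v}$.

By \cite{Ka} there is a function $g$ on $H_v$, transforming by the inverse central character and compactly supported modulo the center, whose regular orbital integrals are $\overline{\Delta}$ on the elliptic set and zero elsewhere. Since $\Delta$ is a transfer from $M$, its sum over the conjugacy classes in an elliptic stable class vanishes. Hence $SO(g)=0$. The trace of $g$ on a representation with the given central character is the elliptic inner product of that representation with $\Delta$. By the orthogonality relations \cite[\S6]{A3}, this is nonzero for $\rho_v$ and zero for the other members of $\cN_v$. Multiplying $g$ by the characteristic function of $\{\mathrm{ord}_v\,\nu\in\{0,1\}\}$ preserves these properties and makes the support compact.

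Now $Y(g\otimes\varphi^v)=0$ for all test functions $\varphi^v$ at the other primes of $S$. Linear independence of characters at those primes gives
$$\sum_{\rho'_v}a(\rho'_v\otimes\rho^v)\tr\rho'_v(g)=0\ .$$
By minimality only $\rho'_v\in\cN_v$ can occur. So the sum equals $a(\rho)\tr\rho_v(g)\neq0$, a contradiction.
\end{proof}

\noindent
\textit{Exponents}. Let $T\subset B$ be the diagonal torus and a Borel subgroup of $H$, and let $W$ be the Weyl group. For an unramified character $\chi$ of $T(\Q_v)$ let $n(\rho,\chi)$ be its multiplicity in the normalized Jacquet module of $\rho$ along $B$.

\begin{lemma}\label{exponent}
For each spherical irreducible representation $\rho$ of $H_v$ there is an unramified $\chi_0$ such that $n(\rho,\chi_0)>0$, and $n(\rho',\chi_0)=0$ for all irreducible $\rho'\not\cong\rho$.
\end{lemma}

\begin{proof}
Among the Weyl conjugates of the character that defines $\rho$, take $\chi_0$ with $|\chi_0|$ in the closed negative chamber. Let $L$ be the standard Levi subgroup whose Weyl group $W_L$ is the stabilizer of $|\chi_0|$. Unitary principal series of $\GSp(4)$ and $\Gl(2)$ are irreducible \cite[\S2.2]{RS}. So $\sigma=\Ind^L\chi_0$ is irreducible, and $\rho$ is the Langlands subrepresentation of $\Ind^H\sigma=\Ind^H\chi_0$.

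Any $\rho'$ with $n(\rho',\chi_0)>0$ is a constituent of $\Ind^H\chi_0$. The exponents of this representation are the $w\chi_0$ for $w\in W$, and $w\chi_0=\chi_0$ forces $w\in W_L$. Thus all copies of $\chi_0$ are accounted for by the Jacquet module of $\sigma$. By Frobenius reciprocity that module is a quotient of the Jacquet module of $\rho$.
\end{proof}

\section{Reduction to the regular elliptic terms}\label{s:elliptic}

We identify the diagonal tori of $H$ and $M$ through their duals. In this section $X$ denotes $H$, $M$, or a Levi subgroup of one of them containing $T$. These groups are split, and their proper Levi subgroups are isomorphic to $\Gl(2)\times\Gl(1)$ or to $T$. Let $A_X$ be the split center of $X$. Discrete series representations of $X(\R)$ may have any central quasi-character.

\bigskip\noindent
\textit{The trace formula}. Let $\varphi\in C_c^\infty(X(\A_\fin))$. For a discrete series representation $\xi$ put
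$$R^X(\xi,\varphi)=\sum_\tau m(\tau)\tr\tau_\infty(f_\xi)\tr\tau_\fin(\varphi)\ ,$$
where $\tau$ runs over the discrete spectrum on which $A_X(\R)^0$ acts as it does on $\xi$. We extend this linearly to finite combinations $\xi$ of discrete series characters. For a class function $\Psi$ on the regular elliptic set of $X(\R)$ put
$$T^X(\Psi,\varphi)=\sum_\gamma \mathrm{vol}\bigl(X_\gamma(\Q)\backslash X_\gamma(\A_\fin)\bigr)\,\Psi(\gamma^{-1})\,O_\gamma(\varphi)\ .$$
Here $\gamma$ runs over the strongly regular classes in $X(\Q)$ that are elliptic over $\R$.

If $\varphi$ is supported on strongly regular elements at one prime, Arthur's invariant trace formula reads
\begin{equation}\label{arthur}
R^X(\xi,\varphi)=\sum_{T\subseteq L\subseteq X}(-1)^{\dim A_L/A_X}\frac{|W_L|}{|W_X|}\ T^L\bigl(|D^X_L|^{1/2}\xi,\ \varphi_L\bigr)\ .
\end{equation}
The sum is over Levi subgroups, $\varphi_L$ is the normalized constant term, and $D^X_L$ is the quotient of the Weyl discriminants. Indeed, $f_\xi$ is cuspidal, so the spectral side is discrete \cite[II, thm.~7.1(a)]{A1}. It equals $R^X$ because the infinitesimal character is regular. By the splitting formula, the geometric term of $\gamma\in L(\Q)$ is a multiple of $I_L(\gamma,f_\xi)\,O_\gamma(\varphi_L)$. For both points see \cite[\S3]{A2}. By the support condition only strongly regular $\gamma$ survive. For these, $I_L(\gamma,f_\xi)$ is given by the character of $\xi$ if $\gamma$ is elliptic in $L(\R)$, and vanishes otherwise \cite[thm.~5.1]{A3}.

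The distributions $R^G$ and $T^G$ are defined in the same way. Under the same support condition $R^G=T^G$, by the trace formula for compact quotients.

\bigskip\noindent
\textit{Elementary functions}. Fix a finite set $S$ of primes and a prime $p\notin S$. Let $\cH_X$ be the spherical Hecke algebra of $X$ outside $S\cup\{p\}$. If $\mu\in X_*(T)$ is regular for $H$, the set $\mu(p)T(\Z_p)$ consists of strongly regular elements, and its Weyl conjugates are disjoint. Choose $u^X_\mu\in C_c^\infty(X(\Q_p))$, supported on the conjugates of this set, such that the normalized orbital integral $|D^X(\gamma)|^{1/2}O_\gamma(u_\mu^X)$ is one on it. These functions have three properties.

\begin{itemize}
\item[(E1)] The constant term of $u^X_\mu$ on $L$ has the same orbital integrals as $\sum_{w\in W_L\backslash W_X}u^L_{w\mu}$.
\item[(E2)] Up to a constant factor, $\sum_{w\in W_M\backslash W}u^M_{w\mu}$ is a transfer of $u^H_\mu$ to $M$.
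\item[(E3)] If $\mu$ is dominant, then $\tr\rho(u^X_\mu)=\sum_\chi n(\rho,\chi)\chi(\mu(p))$ for irreducible $\rho$, with $\chi$ running over the unramified characters.
\end{itemize}

\noindent
Property (E1) is parabolic descent. Property (E2) holds since the transfer factor for normalized orbital integrals is constant on the split torus. Property (E3) follows from Weyl's integration formula and Casselman's theorem \cite{Ca}.

By (E3), the trace of any $u^X_\mu$ vanishes on representations without Iwahori-fixed vectors. So for fixed $\xi$ and $\varphi\in C_c^\infty(X_S)$, only finitely many $\tau$ contribute to $R^X(\xi,\varphi\, t\, u^X_\mu)$ as $t\in\cH_X$ and $\mu$ vary. Let $E(X,\xi,\varphi)$ be the finite set of their eigensystems on $\cH_X$.

Let $pr_L$ be the projection of $X_*(T)\otimes\R$ onto $\mathfrak a_L=X_*(A_L)\otimes\R$. The \emph{depth} of $\mu$ is the minimum of $|\langle\beta,pr_L\,\mu\rangle|$, taken over all pairs $L\subsetneq X$ as above and all roots $\beta$ of $X$ that are not roots of $L$. It is $W$-invariant, and it is the minimum of the absolute values of finitely many nonzero linear forms. Therefore the dominant $\mu$ whose depth exceeds a given bound contain a translate of every finite subset of $X_*(T)$.

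\begin{lemma}\label{levi}
Fix $X$, $\xi$ and $\varphi\in C_c^\infty(X_S)$. There is a finite set $\Sigma(X,\xi,\varphi)$ of eigensystems, each coming from an automorphic representation of a proper Levi subgroup of $X$, with the following property. If all of them vanish on $t\in\cH_X$, then
$$R^X(\xi,\varphi\, t\, u^X_\mu)=T^X(\xi,\varphi\, t\, u^X_\mu)$$
for all $\mu$ of sufficiently large depth.
\end{lemma}

\begin{proof}
We use induction on the semisimple rank. For $X=T$ the assertion is \eqref{arthur}.

Let $L\subsetneq X$, and let $\log_L:L(\R)\to\mathfrak a_L$ be the Harish-Chandra map. The roots outside $L$ cut $\mathfrak a_L$ into finitely many open chambers $C$. If $\gamma$ is elliptic in $L(\R)$ and $\log_L\gamma\in C$, then $\gamma$ contracts the nilradical $\mathfrak n$ of a parabolic subgroup with Levi factor $L$ that depends only on $C$. For regular such $\gamma$, the theorem of Hecht and Schmid \cite[thm.~3.6]{HS} states that $\det(1-\gamma\,|\,\mathfrak n)\,\xi(\gamma)$ is the character of the virtual $L(\R)$-module $\sum(-1)^iH_i(\mathfrak n,\xi)$, which has finite length. The determinant equals $|D_L^X(\gamma)|^{1/2}$ up to a modulus character. On the elliptic set of $\Gl(2,\R)\times\R^\times$ or of $T(\R)$, an irreducible character is zero or, up to sign, a discrete series character. So there is a finite combination $\xi_{L,C}$ of discrete series characters of $L(\R)$ with
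\begin{equation}\label{chamber}
|D^X_L(\gamma)|^{1/2}\xi(\gamma)=\xi_{L,C}(\gamma)\qquad\text{for regular elliptic $\gamma$ with }\log_L\gamma\in C\ .
\end{equation}
Let $\Sigma(X,\xi,\varphi)$ be the union, over all $L$ and $C$, of the images of $E(L,\xi_{L,C},\varphi_L)$ and $\Sigma(L,\xi_{L,C},\varphi_L)$. Suppose these eigensystems vanish on $t$.

By (E1), the term of $L$ in \eqref{arthur} is a linear combination of the expressions
$$T^L\bigl(|D_L^X|^{1/2}\xi,\ \varphi_L\,t_L\,u^L_{w\mu}\bigr)\ ,\qquad w\in W_X\ .$$
If $\gamma\in L(\Q)$ contributes to one of them, the product formula gives
$$\log_L\gamma=(\log p)\,pr_L(w\mu)+O(1)\ ,$$
where the bound depends only on the supports of $\varphi$ and $t$. So if $\mu$ is deep enough, all the $\log_L\gamma^{-1}$ lie in one chamber $C$. By \eqref{chamber} and the induction hypothesis, the expression is then
$$T^L(\xi_{L,C},\varphi_L\,t_L\,u^L_{w\mu})=R^L(\xi_{L,C},\varphi_L\,t_L\,u^L_{w\mu})\ .$$
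This is zero, since $E(L,\xi_{L,C},\varphi_L)$ vanishes on $t_L$. Only the term $L=X$ of \eqref{arthur} remains.
\end{proof}

\section{Stabilization and comparison}\label{s:comparison}

Now let $X$ be $G$ or $H$, and let $S\supseteq S_G$. Let $\xi$ be one of the representations $\xi_\lambda$, resp.\ $D^\pm_\lambda$. Every $\varphi\in C_c^\infty(X_S)$ has a transfer $\varphi^M$ to $M_S$, and also a transfer to $H_S$ \cite{Wa,Ngo}. By the fundamental lemma \cite{Ha}, the transfer $t^M$ of $t\in\cH_H$ is given by the natural homomorphism $\cH_H\to\cH_M$. By \cite{Sh}, $f_\xi$ transfers to $f_{\xi^M}$ for a finite combination $\xi^M$ of discrete series characters of $M(\R)$.

Write $u_\mu=u^H_\mu$. By (E2), the stabilization of the regular elliptic terms \cite{La}, \cite[thm.~9.6]{Ko} takes the form
\begin{equation}\label{stabilization}
T^X(\xi,\varphi\,t\,u_\mu)=ST(f_\xi\,\varphi\,t\,u_\mu)+\iota_X\sum_{w\in W_M\backslash W}T^M(\xi^M,\varphi^M\,t^M\,u^M_{w\mu})\ .
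\end{equation}
Here $\iota_X$ is a constant, and $ST$ is a linear combination of stable orbital integrals that is the same for $G$ and $H$. On $M$ the stable and the ordinary elliptic terms agree, since $M$ has no proper elliptic endoscopic group.

Fix an eigensystem $c$ outside $S$ of general type, and put
$$Y_\xi(\varphi)=\sum_{\tau^S=c}m(\tau)\tr\tau_\infty(f_\xi)\tr\tau_S(\varphi)\ ,\qquad\varphi\in C_c^\infty(X_S)\ ,$$
where $\tau$ runs over the discrete spectrum of $X$. This is an admissible sum.

\begin{prop}\label{comparison}
Let $(X,\xi,\varphi)$ and $(X',\xi',\varphi')$ be two such triples. If $f_\xi\otimes\varphi$ and $f_{\xi'}\otimes\varphi'$ have the same stable orbital integrals, then $Y_\xi(\varphi)=Y_{\xi'}(\varphi')$.
\end{prop}

\begin{proof}
Fix a prime $p\notin S$, and let $c^p$ be the restriction of $c$ to $\cH_H$. Consider the following finitely many eigensystems on $\cH_H$, together with their analogues for the second triple:
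\begin{itemize}
\item the members of $\Sigma(H,\xi,\varphi)$, if $X=H$;
\item the images of $\Sigma(M,\xi^M,\varphi^M)$ and $E(M,\xi^M,\varphi^M)$;
\item the members of $E(X,\xi,\varphi)$ other than $c^p$.
\end{itemize}
None of them equals $c^p$, because $c$ is of general type. Choose $t\in\cH_H$ on which they all vanish and such that $c^p(t)=1$.

Let $\mu$ be deep. By lemma~\ref{levi}, each $T^M$ in \eqref{stabilization} equals the corresponding $R^M$, which is zero. By the same lemma, or by compactness if $X=G$, the left side of \eqref{stabilization} equals $R^X$. The terms $ST$ of the two triples agree, so
$$R^X(\xi,\varphi\,t\,u_\mu)=R^{X'}(\xi',\varphi'\,t\,u_\mu)\ .$$
For dominant $\mu$, property (E3) turns this into an identity of finite sums
$$\sum_\chi b(\chi)\,\chi(\mu(p))=\sum_\chi b'(\chi)\,\chi(\mu(p))\ ,$$
where
$$b(\chi)=\sum_{\tau^{S\cup\{p\}}=c^p}m(\tau)\tr\tau_\infty(f_\xi)\tr\tau_S(\varphi)\,n(\tau_p,\chi)\ ,$$
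and $b'$ is defined in the same way. The identity holds on a translate of every finite subset of $X_*(T)$. Hence $b=b'$, by linear independence of characters.

Let $\rho$ be the spherical representation with parameter $c_p$, and take $\chi_0$ as in lemma~\ref{exponent}. Then $b(\chi_0)=n(\rho,\chi_0)Y_\xi(\varphi)$ and $b'(\chi_0)=n(\rho,\chi_0)Y_{\xi'}(\varphi')$, which proves the assertion.
\end{proof}

\noindent
\textbf{Remark}. There is no condition on the support of $\varphi$. This matters, because we do not yet know that $Y_\xi$ is a finite sum, and an infinite admissible sum need not be determined by its restriction to the regular set.

\section{Cusp forms of general type on $\GSp(4)$}\label{s:split}

Let $\std:\GSp(4,\C)\to\mathrm{SO}(5,\C)$ be the standard representation. Both $H\cong\mathrm{GSpin}(5)$ and $\Sp(4)$ are covered by the main theorem of \cite{CFK}. For a cuspidal representation $\tau$ of $H(\A)$ with eigensystem $c$, that theorem provides automorphic representations $\Pi_4$ of $\Gl(4,\A)$ and $\Pi_5$ of $\Gl(5,\A)$ with Satake parameters $c_v$ and $\std(c_v)$ at almost all primes. Moreover, $\Pi_4$ is constructed so that $\Pi_{4,\infty}$ has the Langlands parameter of $\tau_\infty$; see the introduction and \S2 of loc.~cit. Comparing the two transfers by means of $\wedge^2$ is a familiar device, cf.~\cite{GeT}. The archimedean argument below is Clozel's purity lemma \cite{Cl}.

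\begin{prop}\label{weak}
Let $\tau$ be a cuspidal representation of $H(\A)$ of general type. Then, for large $S$, the function $L^S(s,\tau,\std)$ has no zero at $s=1$. If $\tau_\infty$ has weight $\lambda$, then $\tau_\infty$ is $D^+_\lambda$ or $D^-_\lambda$.
\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_r$ be the cuspidal support of $\Pi_4$. By \cite{Ki} and \cite{Ra}, the representations $\wedge^2\sigma_i$ and $\sigma_i\boxtimes\sigma_j$ for $i<j$ exist as isobaric automorphic representations. We have
$$\wedge^2c_v\otimes\omega_v^{-1}=1\oplus\std(c_v)\ ,$$
and the right side belongs to $1\boxplus\Pi_5$. By the uniqueness of cuspidal support \cite{JS2}, $\omega$ is therefore an isobaric summand of some $\wedge^2\sigma_i$ or $\sigma_i\boxtimes\sigma_j$.

Suppose $r>1$. Then one of two things happens. Either $r=2$ and $\sigma_2\cong\sigma_1^\vee\otimes\omega$ is of degree two, and then $c$ is Eisenstein. Or the $\sigma_i$ can be grouped into two isobaric representations of $\Gl(2,\A)$, one of which has central character $\omega$. Since $\det c_v=\omega_v^2$, so has the other, and $c$ is endoscopic. Both cases are excluded, so $\Pi_4$ is cuspidal and unitary.

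By \cite{Ki}, $\wedge^2\Pi_4$ is then an isobaric sum of unitary cuspidal representations. Hence the cuspidal support of $\Pi_5$ is unitary, and the first assertion follows from \cite{JS1}.

For the second, put $a=(\lambda_1+\lambda_2+3)/2$ and $b=(\lambda_1-\lambda_2+1)/2$. On $\C^\times$ the parameter of $\tau_\infty$ is a sum of four characters $z^x\bar z^y$, where $x$ and $y$ each run through $\{\pm a,\pm b\}$. In particular $x+y\in\Z$. Since $\Pi_{4,\infty}$ is unitary and generic, $|x+y|<1$ by \cite{JS2}. Thus $y=-x$. As $a>b>0$, the parameter is the discrete one of weight $\lambda$.
\end{proof}

\noindent
\textit{Theta lifts}. We use three results on cusp forms. In them $\sigma$ is an irreducible space of cusp forms on $\Sp(4,\A)$, and the orthogonal groups are split.

\begin{itemize}
\item[(T1)] Suppose that the theta lift of $\sigma$ to $\mathrm{O}(2,2)$ is zero, that all local lifts to $\mathrm{O}(3,3)$ are nonzero, and that $L^S(s,\sigma,\std)$ has no zero at $s=1$. Then the lift of $\sigma$ to $\mathrm{O}(3,3)$ is cuspidal and nonzero. This is \cite[thms.~1.3(ii), 1.4(ii)]{GQT} in the case $m=d(n)+1=6$, since local $L$-factors have no zeros.
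\item[(T2)] If the lift of $\sigma$ to $\mathrm{O}(3,3)$ has a nonzero Whittaker coefficient, then so has $\sigma$ \cite{So,GRS}.
\item[(T3)] Two weakly equivalent, globally generic, irreducible spaces of cusp forms on $H(\A)$ are equal \cite{So,JiS}.
\end{itemize}

\begin{prop}\label{generic}
Let $\tau$ be an irreducible space of cusp forms on $H(\A)$ of general type. If $\tau_\infty=D^+_\lambda$ and $\tau_v\notin\cN_v$ for all primes $v$, then $\tau$ is globally generic.
\end{prop}

\begin{proof}
Restrict the functions in $\tau$ to $\Sp(4,\A)$, and let $\sigma$ be an irreducible summand of the resulting space. If $\sigma$ had a nonzero lift to $\mathrm{O}(2,2)$, then $\tau$ would have a nonzero lift to $\GSO(2,2)=M$. By the unramified theta correspondence \cite{GT2}, $\tau$ would then be endoscopic. So this lift is zero.

At a prime $v$, some constituent of $\tau_v|_{\Sp(4)}$ lifts to $\mathrm{O}(3,3)$ by (L1). Then all of them do, because they are conjugate under $H_v$ and the split quadratic form is isometric to its multiples. At infinity $\sigma_\infty$ is generic, so it lifts to $\mathrm{O}(3,3)$ by \cite{GZ}. By prop.~\ref{weak} and (T1), the global lift of $\sigma$ to $\mathrm{O}(3,3)$ is cuspidal and nonzero.

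A suitable translate of a form in this lift pulls back to a nonzero cusp form on $\mathrm{Spin}(3,3)=\mathrm{Sl}(4)$. Such a form has a nonzero Whittaker coefficient. By (T2), $\sigma$ is globally generic, and hence so is $\tau$.
\end{proof}

\begin{thm}\label{packets}
Let $S\supseteq S_G$, and let $c$ be an eigensystem outside $S$ of general type. Suppose that $\tau^S=c$ for some cuspidal $\tau$ such that $\tau_\infty$ has weight $\lambda$. Then there is a globally generic cuspidal representation $\pi'$ with $\pi'^S=c$ and $\pi'_\infty=D_\lambda^+$. If $\Pi_v$ denotes the packet of $\pi'_v$, then
$$Y_{D^+_\lambda}=Y_{D^-_\lambda}=\sum_{\rho}m(D^\pm_\lambda\otimes\rho\otimes c)\,\Theta_\rho=\bigotimes_{v\in S}\Theta_{\Pi_v}\ ,$$
where $\rho$ runs over the irreducible representations of $H_S$. In particular $\tau_v\in\Pi_v$ for $v\in S$.
\end{thm}

\begin{proof}
Only cuspidal representations of weight $\lambda$ contribute to $Y_{D^\pm_\lambda}$. By prop.~\ref{weak} their archimedean components are discrete series, so
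$$Y_{D^\pm_\lambda}=\sum_\rho m(D_\lambda^\pm\otimes\rho\otimes c)\,\Theta_\rho\ .$$
For one of the two signs $\tau$ occurs in this sum. By \eqref{arch} and prop.~\ref{comparison}, the two sums are equal; call their common value $Y\neq0$. Taking $\varphi'=0$ in prop.~\ref{comparison} shows that $Y$ is stable.

By lemma~\ref{stable}, some $\rho$ with no component in any $\cN_v$ occurs in $Y$. For every such $\rho$, each irreducible space of cusp forms isomorphic to $D^+_\lambda\otimes\rho\otimes c$ is globally generic by prop.~\ref{generic}. By (T3) there is only one such space altogether, say $\pi'$. So the part of $Y$ with no component in any $\cN_v$ is $\Theta_{\pi'_S}$, with coefficient one.

By (L1) and (L2), the sum $\bigotimes_{v\in S}\Theta_{\Pi_v}$ is stable and has the same property. Lemma~\ref{stable} shows that the difference of the two sums is zero.
\end{proof}

\section{The inner lifting}\label{s:lifting}

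For an irreducible automorphic representation $\pi$ of $G(\A)$ let $\Pi(\pi)$ be the set of classes of irreducible automorphic representations of $G(\A)$ that are weakly equivalent to $\pi$. Type VIc$^G$ refers to the representations of $G_v$ whose parameter is that of a representation of $H_v$ of type VIc in \cite{RS}.

\begin{thm}[{\cite[thm.~11.4]{RW}}]\label{main}
Let $\pi$ be an irreducible automorphic representation of $G(\A)$ of general type. Exactly one irreducible generic cohomological cuspidal representation $\pi'$ of $H(\A)$ is weakly equivalent to $\pi$. Let $\Pi_v$ be the $L$-packet of $\pi'_v$. Then the following holds:
\begin{enumerate}
\item Each member of $\Pi(\pi)$ has multiplicity one.
\item The representations $\pi_\infty$ and $\pi'_\infty$ have the same Langlands parameter, and
$$\Pi(\pi)=\Bigl\{\pi_\infty\otimes{\bigotimes}'_v\rho_v\ \Big|\ \rho_v\in\Pi_v^G\Bigr\}\ .$$
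\item For $v\in S_G$, the component $\pi_v$ is not of type $\mathrm{VIc}^G$.
\item Let $\tau$ be any irreducible cohomological automorphic representation of $H(\A)$ of general type. Then $\tau$ is weakly equivalent to an automorphic representation of $G(\A)$ if and only if there is no $v\in S_G$ for which the $L$-packet of $\tau_v$ is Klingen induced.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S\supseteq S_G$, let $c$ be any eigensystem outside $S$ of general type, and let $\lambda$ be any weight. For $\varphi\in C_c^\infty(G_S)$ choose $\varphi'\in C_c^\infty(H_S)$ with the same stable orbital integrals. By \eqref{arch} and prop.~\ref{comparison},
\begin{equation}\label{GH}
\sum_\rho m(\xi_\lambda\otimes\rho\otimes c)\tr\rho(\varphi)=Y_{\xi_\lambda}(\varphi)=-Y_{D^+_\lambda}(\varphi')\ ,
\end{equation}
where $\rho$ runs over the irreducible representations of $G_S$. Whenever thm.~\ref{packets} applies to $c$ and $\lambda$, property (L2) evaluates the right side. The sign is $-(-1)^{\#S_G}=1$, so
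\begin{equation}\label{final}
\sum_\rho m(\xi_\lambda\otimes\rho\otimes c)\,\Theta_\rho=\bigotimes_{v\in S}\Theta_{\Pi_v^G}\ .
\end{equation}

\medskip\noindent
\textit{Existence and uniqueness}. Take $\pi_\infty=\xi_\lambda$ and $c=\pi^S$. The left side of \eqref{GH} is not identically zero, so some cuspidal representation of weight $\lambda$ has eigensystem $c$. Thm.~\ref{packets} gives a globally generic $\pi'$ with $\pi'^S=c$ and $\pi'_\infty=D^+_\lambda$. By (T3), $\pi'$ is the only globally generic cuspidal representation weakly equivalent to $\pi$. In particular $\pi'$, and with it $\lambda$, depends neither on $S$ nor on the choice of $\pi$ within $\Pi(\pi)$.

Uniqueness also holds if generic means locally generic. Indeed, thm.~\ref{packets} and (T3) put each component of a cohomological representation weakly equivalent to $\pi$ into the packet of the corresponding component of $\pi'$. That packet has only one generic member.

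\medskip\noindent
\textit{Assertions 1 and 2}. We have just seen that all members of $\Pi(\pi)$ have archimedean component $\xi_\lambda$. Each of them satisfies $\pi_1^S=\pi'^S$ for large $S$, and almost all $\Pi_v$ are singletons. Formula \eqref{final} holds for all large $S$. By linear independence of characters, it says that $m(\xi_\lambda\otimes\rho\otimes c)$ is one if $\rho\in\prod_{v\in S}\Pi_v^G$, and zero otherwise.

\medskip\noindent
\textit{Assertion 3}. By assertion 2, $\pi_v$ has the parameter of a generic packet of $H_v$. A packet of type VIc consists of a single non-generic representation \cite[tables A.1 and A.7]{RS}.

\medskip\noindent
\textit{Assertion 4}. The representation $\tau$ is cuspidal and has some weight $\lambda$. Apply thm.~\ref{packets} to $c=\tau^S$. It shows that the packet $\Pi_v$ of $\tau_v$ is generic for $v\in S$, and that \eqref{final} holds. If no $\Pi_v$ with $v\in S_G$ is Klingen induced, the right side of \eqref{final} is nonzero by lemma~\ref{klingen}. So $c$ occurs on $G$.

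Conversely, suppose that $\tau$ is weakly equivalent to an automorphic representation $\pi$ of $G(\A)$. By (T3), the generic representations attached to $\pi$ and to $\tau$ coincide. So $\pi_v\in\Pi_v^G$ by assertion 2. By lemma~\ref{klingen}, $\Pi_v$ is not Klingen induced for any $v\in S_G$.
\end{proof}

\noindent
\textbf{Remark}. Table~3 of \cite{RW} lists no representation of the nonsplit group $G_v$ for type IXa. That parameter is discrete, so its packet on $G_v$ is nonempty by \cite{GTa}. The assertions of thm.~\ref{main} do not depend on this entry, but we do not claim the corollaries of \cite{RW} that are drawn from it.

\end{document}
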